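\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mell}{\mathcal{M}_{\mathrm{ell}}}
\newcommand{\fM}{\mathfrak{M}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ric{\operatorname{Ric}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\title[Isogenies and Collapsed $K3$ Surfaces]{Isogenies and a Torelli
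Theorem for Collapsed $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-dimensional Gromov-Hausdorff limit of Ricci-flat $K3$ surfaces is the
base of an elliptic $K3$ surface, with its special K\"ahler metric. Odaka and
Oshima defined a map from a Satake compactification of the period space to the
space of all limits, and Ouyang and Tian proved that it is continuous.
Hashimoto and Ueda showed that a general elliptic $K3$ surface with a section
can be recovered from its base. We determine every fiber of the map of Odaka
and Oshima. Two non-isotrivial elliptic $K3$ surfaces with a section have
isometric bases if and only if they are fiberwise isogenous, up to complex
conjugation. At most six of them share a base, and this bound is attained. In
the polarized case, all fibers of the map are finite. We also show that, for
semistable fibrations, an arbitrarily small open subset of the base determines
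the isogeny class, and we extend the Torelli theorem to Lagrangian fibrations
of projective hyperk\"ahler manifolds. The proofs use (1) Calabi's rigidity
argument, to recover the periods from the metric, (2) a Schwarzian invariant
which forces local isometries to be algebraic, and (3) the action of monodromy
on Bruhat-Tits trees.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a sequence of Ricci-flat K\"ahler metrics of diameter one on the $K3$
manifold. Along a subsequence, the metrics converge in the Gromov-Hausdorff
sense to a compact metric space $Y$, and their periods converge in a
compactification of the period space. Does the limit of the periods determine
$Y$? Does $Y$ determine the limit of the periods? If it does not, what exactly
has been lost? When $Y$ has dimension four, the answers follow from the Torelli
theorem and the work of Kobayashi-Todorov \cite{KT} and Anderson
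\cite{Anderson}. In that case $Y$ is a hyperk\"ahler orbifold, and oriented
orbifolds of this kind are classified by a locally symmetric space $\cM$ of
dimension $57$.

Otherwise the sequence collapses. The basic example is due to Gross-Wilson
\cite{GW}, and to Gross-Tosatti-Zhang \cite{GTZ} for arbitrary singular fibers.
If $\pi\colon X\to B$ is an elliptic $K3$ surface and the area of the fibers
tends to zero, then the limit is the sphere $B$ with a singular metric, known
as the McLean or special K\"ahler metric. It depends only on the Jacobian
fibration of $X$. The only other collapsed limits are the flat orbifolds
$T^3/\{\pm1\}$ and the unit segment, see \cite{SZ} and \cite[\S2.2]{OT}.

Let $\fM$ be the set of isometry classes of smooth Ricci-flat $K3$ surfaces of
diameter one, and let $\overline{\fM}$ be its Gromov-Hausdorff closure. Odaka
and Oshima \cite{OO1}, \cite{OO2} defined a \textsl{geometric realization map}
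$$\Phi\colon \overline{\cM}\to\overline{\fM},$$
where $\overline{\cM}$ is the Satake compactification of $\cM$ for the adjoint
representation. They conjectured that $\Phi$ is continuous, and proved this on
a large open subset. Ouyang and Tian \cite{OT} have proved the whole
conjecture. This answers the first question, and shows that $\overline{\fM}$ is
a quotient of $\overline{\cM}$. It also reduces the problem of finding the
limit of the periods from $Y$, which is formulated in \cite[\S1.2]{OT}, to that
of finding the fibers of $\Phi$.

Less is known about these fibers. The main boundary stratum $\Mell$ has real
dimension $36$. It parametrizes elliptic $K3$ surfaces with a section, up to
isomorphism and complex conjugation. Hashimoto and Ueda \cite{HU} proved that a
\textit{general} such surface is determined by the $24$ points of its
discriminant, and deduced that it is determined up to conjugation by its base.
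As they point out, the discriminant does not determine the surface in special
cases. Our goal is to describe all of the fibers of $\Phi$, and so to identify
the space $\overline{\fM}$. We use the following terminology.

\begin{definition} A \textsl{Jacobian $K3$ surface} is an elliptic $K3$ surface
$\pi\colon X\to B$ with a section. We always give $B$ the special K\"ahler
metric of diameter one. The surface $X$ is \textsl{isotrivial} if its
$j$-function is constant, \textsl{semistable} if all singular fibers have type
$I_n$, and \textsl{of Kummer type} if it has four fibers of type $I_0^*$. Two
elliptic surfaces with a section are \textsl{isogenous over $B$} if their
generic fibers are isogenous over $\C(B)$.
\end{definition}

A surface of Kummer type is the minimal resolution of $(E\times F)/\{\pm1\}$,
where $E$ and $F$ are elliptic curves. Its base is the flat orbifold
$F/\{\pm1\}$, which we call a \textsl{pillowcase}. Our first result is a
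Torelli theorem with no genericity assumption.

\begin{theorem}\label{torelli} Let $X\to B$ and $X'\to B'$ be Jacobian $K3$
surfaces and let $f\colon B\to B'$ be an isometry. After replacing $X'$ by its
complex conjugate if necessary, $f$ is biholomorphic. Use $f$ to identify $B$
with $B'$.
\begin{enumerate}
\item[\rm(i)] If $X$ is not isotrivial, then $X'$ is isogenous to $X$ over $B$.
\item[\rm(ii)] If $X$ is isotrivial but not of Kummer type, then $X'$ is
isomorphic to $X$ over $B$.
\item[\rm(iii)] If $X$ is of Kummer type, then so is $X'$, with singular fibers
over the same four points.
\end{enumerate}
Conversely, two surfaces related as in {\rm(i)}, {\rm(ii)}, or {\rm(iii)}
define the same metric on $B$.
\end{theorem}

For $X$ not isotrivial, let $\cI(X)$ be the set of surfaces isogenous to $X$
over $B$, up to isomorphism over $B$. They are all $K3$ surfaces. Let $N(X)$ be
the largest degree of a cyclic isogeny between two of them. Different members
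of $\cI(X)$ can define the same point of $\Mell$, because $B$ can have
symmetries. The resulting counts are as follows.

\begin{theorem}\label{count} The values taken by $N(X)$ are exactly those in
the first row below. The second row gives the cardinality of $\cI(X)$. The
third gives the largest cardinality of $\Phi^{-1}(B)$ among surfaces with the
given value of $N(X)$.
$$\begin{array}{c|ccccccccc}
N(X) & 1 & 2,3,5,7 & 4,6 & 9 & 8 & 10 & 12 & 13 & 16\\ \hline
\#\cI(X) & 1 & 2 & 4 & 5 & 6 & 4 & 8 & 2 & 10\\
\max\#\Phi^{-1}(B) & 1 & 2 & 4 & 5 & 6 & 1 & 2 & 1 & 3
\end{array}$$
\end{theorem}

In particular, the limit metric does not determine the singular fibers of the
fibration (Example~\ref{triple}). On the other hand, if all fibers of $\pi$ are
irreducible, then $\Phi^{-1}(B)$ is one point (Corollary~\ref{irred}). This
replaces the word ``general'' in the metric statement of \cite{HU} by an
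explicit condition. Combining these theorems with a direct analysis of the
other strata, we obtain:

\begin{theorem}\label{fibers} Let $Y\in\overline{\fM}$.
\begin{enumerate}
\item[\rm(i)] If $\dim Y=4$, then $\Phi^{-1}(Y)$ is one point, unless
$Y=T/\{\pm1\}$ for a flat torus $T$ with no orientation-reversing isometry. In
that case it is two points.
\item[\rm(ii)] If $\dim Y=3$, then $\Phi^{-1}(Y)$ is one point.
\item[\rm(iii)] If $\dim Y=2$ and $Y$ is not flat, then $\Phi^{-1}(Y)$ is the
image in $\Mell$ of one isogeny class. It has at most six points, and every
cardinality from one to six occurs.
\item[\rm(iv)] If $Y$ is a flat cone sphere other than a pillowcase, then
$\Phi^{-1}(Y)$ is one point.
\item[\rm(v)] If $Y$ is a pillowcase $F/\{\pm1\}$, then $\Phi^{-1}(Y)$ consists
of the surfaces of Kummer type coming from $E\times F$, with $E$ arbitrary, and
of one point outside $\Mell$.
\item[\rm(vi)] If $Y$ is the segment, then $\Phi^{-1}(Y)$ is the union of the
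three boundary strata on which $\Phi$ is constant by definition.
\end{enumerate}
\end{theorem}

The failure of injectivity for flat Kummer orbifolds in (i) is noted in
\cite[\S2.1]{OT}. Odaka and Oshima also define a map $\Phi_{2d}$ on the
corresponding Satake compactification of the moduli space of polarized $K3$
surfaces of degree $2d$. Here the infinite fibers disappear.

\begin{theorem}\label{polarized} For every $d\geq1$, every fiber of $\Phi_{2d}$
is finite.
\end{theorem}

One can also ask how much of $B$ is needed. The metric is real analytic on the
smooth locus, but this locus is neither complete nor simply connected, so the
usual extension theorem for local isometries does not apply. By a
\textsl{homothety} we mean a diffeomorphism which multiplies the metric by a
constant.

\begin{theorem}\label{local} Let $X\to B$ and $X'\to B'$ be Jacobian $K3$
surfaces, with $X$ not isotrivial. Let $f$ be a homothety between nonempty
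connected open subsets of the smooth loci of $B$ and $B'$. Replace $X'$ by its
conjugate if necessary, so that $f$ is holomorphic.
\begin{enumerate}
\item[\rm(i)] The graph of $f$ lies on an irreducible algebraic curve in
$B\times B'$. The pullbacks of $X$ and $X'$ to the normalization of this curve
are isogenous.
\item[\rm(ii)] If $X$ and $X'$ are semistable, then $f$ extends to an isometry
$B\to B'$.
\end{enumerate}
\end{theorem}

Finally, Theorem~\ref{higher} extends Theorem~\ref{torelli}(i) to Lagrangian
fibrations of projective hyperk\"ahler manifolds of any dimension. In higher
dimension we do not bound the number of fibrations with a given base. We note
also that the continuity theorem of \cite{OT} plays no role in finding the
fibers of $\Phi$. It enters in the assertion that $\overline{\fM}$ is the
resulting quotient, and in Corollary~\ref{branches}.

The paper is arranged as follows. Section 1 recalls the metric on the base, the
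relation between isogenies and monodromy, and the definition of $\Phi$. In
Section 2 we prove Theorem~\ref{torelli}. The metric is a Hermitian expression
in the period $1$-forms, so by an argument going back to Calabi \cite{Calabi}
it determines their complex span. Irreducibility of the monodromy then
determines their rational span up to a scalar, and what remains is the choice
of a lattice, that is, an isogeny. Section 3 proves Theorem~\ref{local}, by
attaching to the metric a nonconstant rational function on $B$, well defined up
to a scalar. In Section 4 we list the isogeny classes and prove
Theorem~\ref{count}. Theorems~\ref{fibers} and \ref{polarized} are proved in
Section 5, and Section 6 treats higher dimensions.

\section{Preliminaries}

\subsection{The metric on the base}

We use \cite{Miranda} as a general reference for elliptic surfaces. A Jacobian
$K3$ surface has a minimal Weierstrass equation
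$$y^2=x^3+a_4(t)x+a_6(t),\qquad \Delta=4a_4^3+27a_6^2,$$
where $a_4$ and $a_6$ are sections of $\mathcal{O}(8)$ and $\mathcal{O}(12)$ on
$B\cong\Pee^1$. Its holomorphic $2$-form is $\Omega=dt\wedge dx/y$. Let
$B^\circ=\{\Delta\neq0\}$, and let $H$ be the local system on $B^\circ$ with
fibers $H_1(X_b;\Z)$. Integrating $\Omega$ over a local section of $H$ gives a
holomorphic $1$-form on the base. In this way we regard $H$ as a subsheaf of
$\Omega^1_{B^\circ}$, the \textsl{period lattice}. Rescaling $\Omega$
multiplies $H$ by a constant.

Let $\eta_i=w_i\,dt$, $i=1,2$, be a local basis of $H$ such that
$\tau=w_2/w_1$ has positive imaginary part. Up to scale, the special K\"ahler
metric is
\begin{equation}\label{metric}
g=\im\tau\,|\eta_1|^2
=\frac{1}{2\sqrt{-1}}\left(\eta_2\otimes\bar\eta_1-\eta_1\otimes\bar\eta_2\right).
\end{equation}
Its curvature form is one half of the pullback by $\tau$ of the hyperbolic area
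form. Thus $g$ is flat on some nonempty open set if and only if $X$ is
isotrivial.

Let $E_4$, $E_6$ be the Eisenstein series and let $\delta$ be the cusp form of
weight $12$. Up to nonzero universal constants,
\begin{equation}\label{modular}
a_4=w_1^{-4}E_4(\tau),\qquad a_6=w_1^{-6}E_6(\tau),\qquad
\Delta=w_1^{-12}\delta(\tau).
\end{equation}
In particular, the period lattice determines the Weierstrass equation. Moreover
$g$ is a constant multiple of
$\im\tau\,|\delta(\tau)|^{1/6}|\Delta|^{-1/6}|dt|^2$. For $b\in B$, let $e_b$
be the order of vanishing of $\Delta$, let $n_b\geq0$ be the order of the pole
of $j$, and set $\mu_b=(e_b-n_b)/12$. In a coordinate $t$ centered at $b$, it
follows that, up to a factor bounded above and below by positive constants,
\begin{equation}\label{asymp}
g\asymp\begin{cases}
|t|^{-2\mu_b}|dt|^2, &\text{if $n_b=0$;}\\
|t|^{-2\mu_b}\log(1/|t|)\,|dt|^2, &\text{if $n_b>0$.}
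\end{cases}
\end{equation}
By Kodaira's table, $0\leq\mu_b\leq5/6$, with $\mu_b=0$ for type $I_n$ and
$\mu_b=1/2$ for type $I_n^*$. Hence the metric completion of $B^\circ$ is $B$.
The numbers $\mu_b$ are determined by $g$. So is the degree of $j$, because
\begin{equation}\label{euler}
24=\sum_b e_b=\deg j+12\sum_b\mu_b.
\end{equation}
The complex conjugate surface defines the same metric, with the opposite
orientation.

\subsection{Monodromy and isogenies}

In this subsection $X$ is not isotrivial. Then $\eta_1$ and $\eta_2$ are
linearly independent over $\C$, so $H_\C=H\otimes\C$ is also a subsheaf of
$\Omega^1_{B^\circ}$. The next two lemmas are standard.

\begin{lemma}\label{irreducible} Let $p\colon\Sigma\to B$ be a nonconstant map
from a connected compact Riemann surface. The local system $p^*H_\C$ is
irreducible on every nonempty Zariski open subset $U\subseteq p^{-1}(B^\circ)$.
\end{lemma}
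\begin{proof} Since $j\circ p$ has a pole, the monodromy group contains a
unipotent element other than the identity. This element has a unique invariant
line, which is rational. Suppose that the whole group preserves the line, and
choose $\eta_1$ to span it. Then monodromy changes $\tau$ by integers, so
$\im\tau$ is a single-valued positive harmonic function on $U$. Such a function
on a finitely punctured compact surface is constant. This contradicts the
assumption on $X$.
\end{proof}

\begin{lemma}\label{lattices} Every relatively minimal elliptic surface with a
section which is isogenous to $X$ over $B$ is a $K3$ surface, and it defines
the same metric of diameter one on $B$. Taking period lattices identifies
$\cI(X)$ with the set of monodromy-invariant lattices $L\subseteq H_\Q$, modulo
multiplication by $\Q^*$.
\end{lemma}
\begin{proof} Let $E$ be the generic fiber. The Galois action on the torsion of
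$E$ is the monodromy action on $H_\Q/H$. Thus the kernels of isogenies
$\varphi\colon E\to E'$ over $\C(B)$ are the groups $L/H$, where $L\supseteq H$
is an invariant lattice. Let $X'$ be the relatively minimal model of $E'$. The
isogeny $\varphi$ and its dual $\hat\varphi$ define dominant rational maps in
both directions, so $p_g(X')=p_g(X)=1$. By the canonical bundle formula, $X'$
is a $K3$ surface.

The holomorphic form $\Omega'=(\deg\varphi)^{-1}\hat\varphi^*\Omega$ satisfies
$\varphi^*\Omega'=\Omega$, so its period lattice is $L$. By \eqref{metric}, the
metric it defines is $g/\deg\varphi$. Finally, by \eqref{modular}, the surfaces
given by $L$ and $L'$ are isomorphic over $B$ if and only if $L'=cL$ for some
$c\in\C^*$. Since $H_\C$ embeds in $\Omega^1_{B^\circ}$, such a $c$ is
rational.
\end{proof}

\subsection{The geometric realization map}\label{strata}

Let $\Lambda$ be the $K3$ lattice. The space $\cM$ is the quotient by
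$O(\Lambda)$ of the Grassmannian of positive definite $3$-planes in
$\Lambda_\R$. We recall the strata of $\overline{\cM}$ and the definition of
$\Phi$ from \cite[Chapter 6]{OO2}; see also \cite{OT}.

\begin{enumerate}
\item[(i)] The points of $\cM$ correspond bijectively to hyperk\"ahler $K3$
orbifolds of diameter one, up to orientation-preserving isometry \cite{KT},
\cite{Anderson}, \cite[\S2.1]{OT}. The map $\Phi$ forgets the orientation.
\item[(ii)] Let $e\in\Lambda$ be primitive and isotropic, and set
$\Lambda_e=e^\perp/\Z e$. The stratum $\Mell$ is the quotient by $O(\Lambda_e)$
of the Grassmannian of unoriented positive definite $2$-planes in
$\Lambda_e\otimes\R$. Such a plane is spanned by $\re\Omega$ and $\im\Omega$
for a Jacobian $K3$ surface, unique up to isomorphism and conjugation. Here
$\Lambda_e$ is identified with the orthogonal complement of a fiber and the
section. The map $\Phi$ sends the surface to its base.
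\item[(iii)] One stratum of dimension $5$ and one of dimension $2$ are the
moduli spaces of flat tori $T$ of dimensions $3$ and $2$ respectively, up to
scale. The map $\Phi$ sends $T$ to $T/\{\pm1\}$.
\item[(iv)] The three remaining strata, of dimensions $5$, $2$, and $0$, are
sent to the unit segment.
\end{enumerate}

\section{Recovering the periods from the metric}

We state the main lemma in every dimension, since it is used again in Section
6. Part (i) is the polarization argument behind Calabi's rigidity theorem
\cite{Calabi}, applied to an indefinite form.

\begin{lemma}\label{rigidity} Let $U$ be a connected complex manifold, and let
$V,V'\subseteq\Omega^1_U$ be nonzero local systems of finite-dimensional
complex vector spaces. Suppose that, near each point, there are bases
$\{\eta_i\}$ of $V$ and $\{\eta'_k\}$ of $V'$, and invertible constant matrices
$(c_{ij})$ and $(c'_{k\ell})$, such that
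$$\sum c_{ij}\,\eta_i\otimes\bar\eta_j
=\sum c'_{k\ell}\,\eta'_k\otimes\bar\eta'_\ell.$$
\begin{enumerate}
\item[\rm(i)] $V=V'$ as subsheaves of $\Omega^1_U$.
\item[\rm(ii)] Suppose in addition that $V$ is irreducible, and that
$V=H_\Q\otimes\C$ and $V'=H'_\Q\otimes\C$ for rational local subsystems $H_\Q$
and $H'_\Q$. Then $H'_\Q=cH_\Q$ for some $c\in\C^*$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) On a small coordinate ball, set
$$K(s,t)=\sum c_{ij}\,\eta_i(s)\otimes\overline{\eta_j(t)}.$$
This is holomorphic in $s$ and antiholomorphic in $t$, so it is determined by
its restriction to the diagonal. Hence the primed data give the same $K$.
Evaluate the second factor on a tangent vector $\xi$ at a point $t$. The result
is the holomorphic $1$-form
$$\sum_i\Bigl(\sum_jc_{ij}\,\overline{\eta_j(\xi)}\Bigr)\eta_i.$$
The $\eta_j$ are linearly independent, so the vectors $(\eta_j(\xi))_j$ span
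$\C^{\operatorname{rank}V}$ as $t$ and $\xi$ vary. Since $(c_{ij})$ is
invertible, the displayed forms span $V$. For the same reason they span $V'$.

\smallskip
\noindent (ii) The condition that a linear map commute with monodromy is a
system of rational linear equations. By (i) and Schur's lemma,
$$\Hom_{\pi_1(U)}(H_\Q,H'_\Q)\otimes\C=\End_{\pi_1(U)}(V)=\C.$$
Thus there is a nonzero homomorphism $H_\Q\to H'_\Q$, and it is multiplication
by a constant $c$. It is an isomorphism because the ranks are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli}] Let
$U=B^\circ\cap f^{-1}((B')^\circ)$, the complement of a finite set in $B$. By
the Myers-Steenrod theorem, $f|_U$ is a smooth Riemannian isometry onto its
image. As $U$ is connected, $f|_U$ is holomorphic or antiholomorphic. After
conjugating $X'$ we may assume that it is holomorphic. Since $f$ is a
homeomorphism, it is biholomorphic on all of $B$. Identify $B$ with $B'$. By
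the formula for the curvature, $X$ is isotrivial if and only if $X'$ is.

Suppose that they are not isotrivial. By \eqref{metric} and
Lemma~\ref{irreducible}, we may apply Lemma~\ref{rigidity} to the period
lattices $H$ and $H'$ over $U$. After rescaling the $2$-form on $X'$, we get
$H'_\Q=H_\Q$. Thus $H'$ is a monodromy-invariant lattice in $H_\Q$. By
Lemma~\ref{lattices} it is the period lattice of a member of $\cI(X)$, and by
\eqref{modular} that member is $X'$. This proves (i), and the converse of (i)
is part of Lemma~\ref{lattices}.

Now suppose that both surfaces are isotrivial. Then $g$ is a constant multiple
of $|\Delta|^{-1/6}|dt|^2$. Thus two isotrivial surfaces over $B$ define the
same metric if and only if their discriminants have the same divisor. By
minimality of the Weierstrass equation, there are three cases:
\begin{enumerate}
\item[(a)] $j=0$. Then $a_4=0$, and the nonzero $e_b$ lie in $\{2,4,6,8,10\}$.
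\item[(b)] $j=1728$. Then $a_6=0$, and the nonzero $e_b$ lie in $\{3,6,9\}$.
\item[(c)] $j\neq0,1728$. Then $a_4$ and $a_6$ are constant multiples of $q^2$
and $q^3$, where $q$ is a quartic with simple roots, and every nonzero $e_b$
equals $6$.
\end{enumerate}
If some nonzero $e_b$ differs from $6$, then its value tells us whether we are
in (a) or (b). The divisor of $\Delta$ then determines $a_6$, respectively
$a_4$, up to a constant, which can be absorbed by rescaling $x$ and $y$. This
proves (ii). If every nonzero $e_b$ equals $6$, then there are four fibers of
type $I_0^*$. This proves (iii) and its converse.
\end{proof}

\section{Local isometries}

Let $X$ be a non-isotrivial Jacobian $K3$ surface. We shall compare two
projective structures on its base. One is given by $\tau$. The other is given
by the cubic differential
$$\Xi=\eta_1^2\,d\tau=\Bigl(w_1\frac{dw_2}{dt}-w_2\frac{dw_1}{dt}\Bigr)dt^3,$$
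which is, up to a constant, the cubic form of special K\"ahler geometry
\cite{Freed}. The description of a one-dimensional special K\"ahler structure
by a cubic differential and a hyperbolic metric is due to Haydys and Xu
\cite{HX}.

Let $z$ be a local solution of $dz^3=\Xi$, write $\{\cdot,\cdot\}$ for the
Schwarzian derivative, and define
$$\Theta=\{\tau,z\}\,dz^2=\bigl(\{\tau,t\}-\{z,t\}\bigr)dt^2,
\qquad r=\Theta^3/\Xi^2.$$
If $\eta_1,\eta_2$ is replaced by any other basis of $H_\C$, then $\Xi$ is
multiplied by the determinant of the change of basis, $z$ undergoes an affine
transformation, and $\tau$ undergoes a M\"obius transformation. Hence $\Theta$
depends only on the subsheaf $H_\C$, and so does $r$ up to a constant factor.
Using oriented bases of $H$, both $\Xi$ and $r$ are single-valued.

\begin{lemma}\label{rational} The function $r$ is a nonconstant rational
function on $B$.
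\end{lemma}
\begin{proof} The identity $dj/d\tau=-2\pi\sqrt{-1}\,jE_6/E_4$ and
\eqref{modular} show that $\Xi$ is a constant multiple of
$(a_4/a_6)\,dt^2\,dj/j$. Thus $\Xi=u(t)\,dt^3$ with $u$ rational, and
$$\{z,t\}=\frac13\Bigl(\frac{u'}{u}\Bigr)'-\frac1{18}\Bigl(\frac{u'}{u}\Bigr)^2$$
is rational. Classically, $\{\tau,j\}$ is a rational function of $j$. By the
chain rule for the Schwarzian, $\{\tau,t\}$ is rational too. Hence $r$ is
rational.

Let $t$ be a coordinate centered at a pole $b$ of $j$, so that
$\mu=\mu_b\in\{0,\frac12\}$. In a suitable basis of $H$, $\tau$ is the sum of
$n_b\log t/2\pi\sqrt{-1}$ and a holomorphic function. By \eqref{modular}, $w_1$
is $t^{-\mu}$ times a unit. So $u$ has a pole of order $1+2\mu$. With
$\kappa=(2-2\mu)/3$, we find
$$\{\tau,t\}=\frac1{2t^2}+O(t^{-1}),\qquad
\{z,t\}=\frac{1-\kappa^2}{2t^2}+O(t^{-1}).$$
Since $\kappa\neq0$, the differential $\Theta$ has a pole of order exactly two.
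Therefore $r$ has a pole of order $6-2(1+2\mu)=4-4\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}] (i) The metric on $B'$ is not flat,
so $X'$ is not isotrivial. Let $r$ and $r'$ be the functions attached to $X$
and $X'$. By Lemma~\ref{rigidity}(i), $f^*H'_\C=H_\C$ on the domain of $f$.
Hence $r'\circ f=cr$ for a constant $c\neq0$. By Lemma~\ref{rational}, the
equation $r'(b')=cr(b)$ defines an algebraic curve in $B\times B'$. Let
$\Sigma$ be the normalization of the component containing the graph of $f$,
with projections $p\colon\Sigma\to B$ and $p'\colon\Sigma\to B'$. Both are
nonconstant.

Let $U\subseteq\Sigma$ be the complement of the ramification points of $p$ and
$p'$ and of the preimages of the two discriminants. The metrics $p^*g$ and
$(p')^*g'$ are real analytic on the connected surface $U$. Their ratio is
constant on an open subset, hence everywhere. By Lemmas~\ref{irreducible} and
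\ref{rigidity}, after rescaling the $2$-form on $X'$ we have
$p^*H\subseteq(p')^*H'$ with finite index. As in the proof of
Lemma~\ref{lattices}, the quotient is the kernel of an isogeny over
$\C(\Sigma)$. By \eqref{modular}, its target is the pullback of $X'$.

\smallskip
\noindent (ii) Let $\sigma\in\Sigma$, let $s$ be a coordinate centered at
$\sigma$, and let $m$ and $m'$ be the ramification indices of $p$ and $p'$
there. Every $\mu_b$ is zero for both surfaces. So by \eqref{asymp}, up to
bounded and logarithmic factors, $p^*g$ and $(p')^*g'$ are $|s|^{2m-2}|ds|^2$
and $|s|^{2m'-2}|ds|^2$. Thus $m=m'$.

The germs of automorphisms of $(\Sigma,\sigma)$ which preserve the nonconstant
meromorphic function $r'\circ p'=c\,r\circ p$ form a finite cyclic group. The
local deck groups of $p$ and of $p'$ are subgroups of it of order $m$, so they
coincide. But $(p,p')\colon\Sigma\to B\times B'$ is generically injective.
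Hence $m=1$. Thus $p$ and $p'$ are unramified covers of $\Pee^1$, and so they
are isomorphisms. The map $p'\circ p^{-1}$ is a homothety extending $f$, and it
is an isometry because both diameters are one.
\end{proof}

\begin{remark} Some hypothesis is needed in (ii). Let $X'$ be the quadratic
twist of a semistable rational elliptic surface at two smooth fibers, and let
$X$ be the base change of $X'$ by the double cover branched at those two
points. Then $X$ is a semistable $K3$ surface, and $B\to B'$ is a map of degree
two which is a local homothety away from the branch points.
\end{remark}

\section{Isogeny classes of elliptic $K3$ surfaces}

Throughout this section, all elliptic surfaces have a section and are not
isotrivial.

\subsection{Modular curves and twists}

Let $\Gamma\subseteq SL_2(\Z)$ be a subgroup of finite index containing $-1$,
and let $X_\Gamma$ be its compact modular curve. The monodromy group of a
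surface over $B$ is conjugate into $\Gamma$ if and only if $j\colon B\to\Pee^1$
factors through $X_\Gamma$. A surface has a cyclic isogeny of degree $N$ if and
only if this holds for $\Gamma=\Gamma_0(N)$.

We recall the effect of twisting \cite{Miranda}. Two surfaces over $\Pee^1$
with the same $j$-function differ by a quadratic twist, which is specified by a
finite set of even cardinality. At each point of the set, the twist exchanges
$$I_n\leftrightarrow I_n^*,\qquad II\leftrightarrow IV^*,\qquad
III\leftrightarrow III^*,\qquad IV\leftrightarrow II^*,$$
where $n\geq0$. In each pair, $e_b$ is larger by $6$ for the starred fiber. The
smaller value $\epsilon_b$ depends only on $j$. It equals $n_b$ at a pole, $3$
where $j-1728$ vanishes to odd order, $2$ or $4$ where $j$ vanishes to order
$1$ or $2$ mod $3$, and $0$ elsewhere. The Euler number $\sum e_b$ is a
multiple of $12$, and it equals $24$ exactly for $K3$ surfaces.

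The curve $X_0(N)$ has genus zero if and only if $N\leq10$ or
$N\in\{12,13,16,18,25\}$. Its $j$-function has degree
$\psi(N)=N\prod_{p\mid N}(1+1/p)$. For this function,
$\sum\epsilon_b=\psi+3\nu_2+2\nu_3$, where $\nu_2$ and $\nu_3$ are the numbers
of elliptic points. The standard formulas \cite[Chapter 3]{DS} give:
\begin{equation}\label{table}
\begin{array}{c|ccccccccccccc}
N&1&2&3&4&5&6&7&8&9&10&12&13&16\\ \hline
\psi&1&3&4&6&6&12&8&12&12&18&24&14&24\\
\nu_2&1&1&0&0&2&0&0&0&0&2&0&2&0\\
\nu_3&1&0&1&0&0&0&2&0&0&0&0&2&0\\
\sum\epsilon_b&6&6&6&6&12&12&12&12&12&24&24&24&24
\end{array}
\end{equation}

\begin{lemma}\label{degrees} If a Jacobian $K3$ surface has a cyclic isogeny of
degree $N$, then $\psi(N)\leq\deg j$, and $N$ appears in \eqref{table}.
\end{lemma}
\begin{proof} The map $j$ factors through a nonconstant map $\Pee^1\to X_0(N)$.
So $X_0(N)$ has genus zero, and $\psi(N)\leq\deg j\leq24$ by \eqref{euler}.
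Finally, $\psi(18)=36$ and $\psi(25)=30$.
\end{proof}

\begin{lemma}\label{unique} Let $\Gamma$ be one of the groups
$$\Gamma_0(10),\quad\Gamma_0(13),\quad\Gamma_0(12),\quad\Gamma_0(16),\quad
\Gamma(2)\cap\Gamma_0(3),\quad\Gamma(2)\cap\Gamma_0(8).$$
Up to isomorphism, at most one Jacobian $K3$ surface has monodromy group
conjugate into $\Gamma$.
\end{lemma}
\begin{proof} The indices are $18$, $14$, and $24$ in the last four cases. As
$\deg j\leq24$, the map $B\to X_\Gamma$ is an isomorphism, and so $j$ is
determined. Moreover $\sum\epsilon_b\geq24$. This follows from \eqref{table} in
the first two cases, and from the poles of $j$ alone in the others. Hence no
fiber is starred, which determines the twist.
\end{proof}

\subsection{The structure of an isogeny class}

We count isogeny classes by means of trees, as is customary for elliptic curves
over number fields; compare \cite{Kenku}. For a prime $p$, the homothety
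classes of lattices in $H\otimes\Q_p$ are the vertices of a $(p+1)$-regular
tree \cite[Chapter II]{Serre}. The vertices at distance $k$ from $[L]$
correspond to the cyclic subgroups of order $p^k$ in $L/p^kL$. Let $\cI_p$ be
the subtree fixed by the monodromy group. Since the monodromy has determinant
one, it fixes a vertex if and only if it preserves the corresponding lattices.

By Lemma~\ref{lattices}, the members of $\cI(X)$ correspond to choices of a
vertex in each $\cI_p$, equal to $[H]$ for almost all $p$. Two members at
distances $d_p$ are joined by a cyclic isogeny of degree $\prod p^{d_p}$, which
is unique up to sign. By Lemma~\ref{degrees} these degrees are bounded. Thus
$$\cI(X)=\prod_p\cI_p,\qquad N(X)=\prod_pp^{\operatorname{diam}\cI_p}.$$

\begin{proposition}\label{trees} The integer $N(X)$ appears in \eqref{table},
and $\#\cI(X)$ is as stated in Theorem~\ref{count}.
\end{proposition}
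\begin{proof} The first claim is Lemma~\ref{degrees}, applied to a suitable
member of $\cI(X)$. A tree of diameter $0$ or $1$ has one or two vertices. The
remaining cases are $p=3$ with diameter $2$, and $p=2$ with diameter $2$, $3$,
or $4$.

Suppose that $[L]$ is the midpoint of a path of length $2k$ in $\cI_p$. Then
$L/p^kL$ is the direct sum of two invariant cyclic subgroups, so the monodromy
acts on it by diagonal matrices of determinant one. If $p^k\in\{2,3,4\}$, these
matrices are $\pm1$. Hence $\cI_p$ contains the ball of radius $k$ about $[L]$.

It follows that in diameter $2$, the tree $\cI_p$ is a ball of radius one, with
$p+2$ vertices. In diameter $3$, it is the union of the balls of radius one
about two adjacent vertices, with $6$ vertices. In diameter $4$, it is a ball
of radius two, with $10$ vertices. In each case a further vertex would increase
the diameter. Now take the product over $p$.
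\end{proof}

\subsection{Symmetries of the base}

\begin{proposition}\label{exist} For each $N$ in \eqref{table}, there is a
Jacobian $K3$ surface $X\to B$ with $N(X)=N$. For $N\leq9$, it can be chosen so
that $B$ has no isometry other than the identity.
\end{proposition}
\begin{proof} Take $B=X_0(N)$ and any elliptic surface over $B$ whose
$j$-function is the natural one. After twisting, at most one fiber is starred.
The Euler number is then $\sum\epsilon_b$ or $\sum\epsilon_b+6$, whichever is
divisible by $12$. By \eqref{table}, it is $24$ for $N\geq10$, and then we have
our surface $X$. For $N\leq9$ it is $12$. In this case let $S$ be the
discriminant locus, and let $X$ be the twist at two points $b_1,b_2\notin S$.

In all cases $N$ divides $N(X)$. By \eqref{euler} and Lemma~\ref{lattices},
every member of $\cI(X)$ has $\deg j=\psi(N)$. So $\psi(N(X))\leq\psi(N)$ by
Lemma~\ref{degrees}, and therefore $N(X)=N$.

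It remains to choose $b_1$ and $b_2$. The pullback $h$ of the hyperbolic metric
by $\tau$ does not depend on them. It is a hyperbolic metric on the sphere with
finitely many cone points and cusps, and there are at least three of these by
Gauss-Bonnet. Hence the group $G$ of conformal and anticonformal automorphisms
of $B$ preserving $h$ is finite. Choose $b_1$ and $b_2$ outside $G\cdot S$, in
different $G$-orbits, and such that $b_1$ has trivial stabilizer.

An isometry $f$ of $(B,g)$ is conformal or anticonformal, and it preserves the
curvature measure. Thus $f\in G$. It also preserves the function
$b\mapsto\mu_b$, which equals $1/2$ at $b_1$ and vanishes outside
$S\cup\{b_1,b_2\}$. Our choices force $f(b_1)=b_1$, so $f$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}] The first two rows follow from
Propositions~\ref{trees} and \ref{exist}. Since $B$ is two-dimensional and not
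flat, $\Phi^{-1}(B)\subseteq\Mell$. By Theorem~\ref{torelli}, this fiber is the
image of $\cI(X)$. If two members have the same image, then there is an
isomorphism or an antiholomorphic isomorphism between them, and it induces an
isometry of $B$. So $\cI(X)\to\Mell$ is injective when $B$ has no nontrivial
isometry. With Proposition~\ref{exist}, this gives the third row for $N\leq9$.

For the other four values, let $\ell(X')$ be the largest degree of a cyclic
isogeny with source $X'\in\cI(X)$. It depends only on the image of $X'$ in
$\Mell$. We claim that it also determines this image, and we use the
description of the trees in the proof of Proposition~\ref{trees}.

If $N=10$ or $13$, then $\ell=N$ for every member. By Lemma~\ref{unique}, the
fiber is one point.

If $N=12$, then $\cI_2$ is a ball of radius one and $\cI_3$ is an edge. The six
members lying over the leaves of $\cI_2$ have $\ell=12$. The two lying over its
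center have $\ell=6$, and their monodromy is conjugate into
$\Gamma(2)\cap\Gamma_0(3)$. By Lemma~\ref{unique}, the fiber has two points.

If $N=16$, then $\cI(X)=\cI_2$ is a ball of radius two. The six leaves have
$\ell=16$. The three vertices adjacent to the center have $\ell=8$, and their
monodromy is conjugate into $\Gamma(2)\cap\Gamma_0(8)$. The center has
$\ell=4$. By Lemma~\ref{unique}, the fiber has three points.
\end{proof}

\begin{example}\label{triple} The three surfaces with $N(X)=16$ are semistable,
and their bases are the modular curves of $\Gamma_0(16)$,
$\Gamma(2)\cap\Gamma_0(8)$, and $\Gamma(4)$. Reading off the widths of the
cusps, their singular fibers are
$$I_{16}+I_4+4I_1,\qquad 2I_8+4I_2,\qquad 6I_4.$$
All three have the same metric sphere as base.

For an example with moduli, let $a$ and $b$ be general binary forms of degrees
$4$ and $8$. The surfaces
$$y^2=x(x^2+ax+b),\qquad y^2=x(x^2-2ax+a^2-4b)$$
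are the $2$-isogenous pair studied by van Geemen and Sarti \cite{vGS}. They
define the same metric, although the eight fibers of type $I_1$ of each lie
over the same points as the eight fibers of type $I_2$ of the other.
\end{example}

\section{The fibers of the geometric realization map}

\subsection{The K\"ahler case}

\begin{proof}[Proof of Theorem~\ref{fibers}] By Section~\ref{strata}, the
dimension of $Y$ determines which strata can meet $\Phi^{-1}(Y)$. In
particular, (vi) holds.

\smallskip
\noindent (i) The fiber consists of the orientations for which $Y$ is a
hyperk\"ahler $K3$ orbifold, modulo isometries of $Y$. Suppose that both
orientations occur. Then the bundles of self-dual and of anti-self-dual
$2$-forms on the smooth locus are both trivialized by parallel sections. So the
holonomy lies in the kernel $\{\pm1\}$ of $SO(4)\to SO(3)\times SO(3)$. Thus
$Y$ is a compact flat orbifold with holonomy contained in $\{\pm1\}$. It is not
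a torus, so $Y=T/\{\pm1\}$. Conversely, $T/\{\pm1\}$ is a hyperk\"ahler $K3$
orbifold for either orientation. The torus $T$ is the completion of the
holonomy cover of the smooth locus. Hence $Y$ has an orientation-reversing
isometry if and only if $T$ does.

\smallskip
\noindent (ii) In the same way, a flat torus $T$ of dimension $2$ or $3$ is
recovered from $T/\{\pm1\}$. So $\Phi$ is injective on each of the two strata
of tori.

\smallskip
\noindent (iii) This follows from Theorem~\ref{torelli}(i) and
Theorem~\ref{count}.

\smallskip
\noindent (iv), (v) The part of the fiber in $\Mell$ is given by (ii) and (iii)
of Theorem~\ref{torelli}. The stratum of two-dimensional tori contributes one
point over each pillowcase, and nothing else.
\end{proof}

\begin{corollary}\label{irred} If every fiber of a Jacobian $K3$ surface
$X\to B$ is irreducible, then $\Phi^{-1}(B)$ is one point.
\end{corollary}
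\begin{proof} The surface is not of Kummer type, so we may assume that it is
not isotrivial. If $\#\cI(X)>1$, then $j$ factors through $X_0(p)$ for some
prime $p$. This curve has a cusp of width $p$. Hence $X$ has a fiber of type
$I_n$ or $I_n^*$ with $n\geq2$, which is reducible.
\end{proof}

The identifications made by $\Phi$ can be seen among the smooth metrics. In the
next statement, $k$ can be any integer from one to six.

\begin{corollary}\label{branches} Suppose that $\Phi^{-1}(Y)$ consists of $k$
points. For all small $\varepsilon>0$, the set of points of $\fM$ at distance
less than $\varepsilon$ from $Y$ is a disjoint union of $k$ open subsets, each
having $Y$ in its closure.
\end{corollary}
\begin{proof} By \cite{OT}, $\Phi$ is a continuous map of compact Hausdorff
spaces, so it is closed. Choose disjoint open neighborhoods of the $k$ points.
For small $\varepsilon$, their union contains the preimage of the
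$\varepsilon$-ball about $Y$. By Theorem~\ref{fibers}(i), the map
$\Phi^{-1}(\fM)\to\fM$ is a closed continuous bijection, hence a homeomorphism.
Since $\Phi^{-1}(\fM)$ is dense in $\overline{\cM}$, the corollary follows.
\end{proof}

\subsection{The polarized case}

Fix a primitive vector $\lambda\in\Lambda$ with $\lambda^2=2d$. We recall the
definition of $\Phi_{2d}$ from \cite[\S4]{OO1}. Its domain has finitely many
strata, of three kinds. In each case the data are taken modulo a subgroup of
index two in the stabilizer of $\lambda$ in $O(\Lambda)$.
\begin{enumerate}
\item[(i)] An interior point is an oriented positive definite $2$-plane
$W\subseteq\lambda^\perp\otimes\R$. It is sent to $\Phi(\R\lambda\oplus W)$.
\item[(ii)] For $e\in\lambda^\perp$ primitive and isotropic, let $\bar\lambda$
be the image of $\lambda$ in $\Lambda_e$. A point of the stratum attached to
$e$ is a positive line $\R v\subseteq\Lambda_e\otimes\R$ orthogonal to
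$\bar\lambda$. It is sent to $\Phi(\R\bar\lambda\oplus\R v)$.
\item[(iii)] The remaining strata are points, and are sent to the segment.
\end{enumerate}

\begin{lemma}\label{kummer} Fix an elliptic curve $F$. There are only finitely
many elliptic curves $E$ such that the Kummer surface of $E\times F$ has a
holomorphic $2$-form $\Omega$ for which $[\re\Omega]$ is an integral class of
square $2d$.
\end{lemma}
\begin{proof} Write $E=\C/L_E$ and $F=\C/L_F$. Under the rational map of degree
two from $E\times F$, the form $\Omega$ pulls back to $c\,dz\wedge dw$ for some
$c\in\C^*$. Its real part is an integral class of square $4d$. So the pairing
$(z,w)\mapsto\re(czw)$ is integral on $L_E\times L_F$, and its determinant is
$\pm2d$. Hence $cL_E$ is a sublattice of index $2d$ in the fixed lattice
$\{z\in\C:\re(zL_F)\subseteq\Z\}$. There are finitely many such sublattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polarized}] We first check that the map
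from the stratum in (i) to $\cM$, and the map from each stratum in (ii) to
$\Mell$, have finite fibers. A positive definite subspace contains only
finitely many lattice vectors of square $2d$. In case (i), a preimage of a
$3$-plane is determined by such a vector in it, together with an orientation.

In case (ii), fix a plane $W\subseteq\Lambda_e\otimes\R$. For each preimage
$\R v$, choose $\gamma\in O(\Lambda_e)$ carrying $\R\bar\lambda\oplus\R v$ to
$W$. There are finitely many possibilities for $\gamma(\bar\lambda)$. If two
preimages $\R v$ and $\R v'$ give the same vector, then some isometry of
$\Lambda_e$ fixes $\bar\lambda$ and carries $\R v$ to $\R v'$. Write $\Lambda$
as the orthogonal sum of $\Lambda_e$ and a hyperbolic plane containing $e$, and
extend this isometry by the identity. The extension fixes $e$ and $\lambda$,
since $\lambda\in\bar\lambda+\Z e$. Thus each value of $\gamma(\bar\lambda)$
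accounts for at most two preimages.

By Theorem~\ref{fibers}, it remains to consider the segment and the
pillowcases. The preimage of the segment is the finite set in (iii). A point of
$\Mell$ coming from (ii) has an integral vector of square $2d$ in its period
plane. By Lemma~\ref{kummer}, only finitely many such points lie over a given
pillowcase.
\end{proof}

\section{Lagrangian fibrations}

Let $X$ be a projective irreducible hyperk\"ahler manifold of dimension $2n$,
and let $\pi\colon X\to B$ be a Lagrangian fibration. Let $B^\circ$ be the open
subset of the smooth locus of $B$ over which $\pi$ is smooth. As in Section 1,
integration of the holomorphic symplectic form embeds the local system $H$ with
fibers $H_1(X_b;\Z)$ in the sheaf of closed holomorphic $1$-forms on $B^\circ$.
An ample class defines a flat symplectic form $Q$ on $H_\R$. If
$\alpha_i,\beta_i$ is a local symplectic basis, then the $\alpha_i$ are a
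coframe and $\beta_i=\sum\tau_{ij}\alpha_j$, where $\tau$ takes values in the
Siegel upper half space. The special K\"ahler metric \cite{Freed} is
\begin{equation}\label{metricn}
g=\sum\im\tau_{ij}\,\alpha_i\otimes\bar\alpha_j
=\frac1{2\sqrt{-1}}\sum\left(\beta_i\otimes\bar\alpha_i
-\alpha_i\otimes\bar\beta_i\right).
\end{equation}
Its Ricci form is $-\sqrt{-1}\,\partial\bar\partial\log\det\im\tau$, the
pullback by $\tau$ of an invariant K\"ahler form on the Siegel space.

We need three known results. Each holds over every nonempty Zariski open subset
of $B^\circ$.
\begin{enumerate}
\item[(a)] The restriction map $H^2(X;\C)\to H^2(X_b;\C)$ has rank one
\cite{Matsushita}. By the global invariant cycle theorem \cite{Deligne1}, every
flat alternating form on $H_\C$ is therefore a multiple of $Q$. In particular,
$g$ is well defined up to scale.
\item[(b)] $H_\C$ is a direct sum of complex subvariations of Hodge structure
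which are irreducible as local systems \cite[Proposition 1.13]{Deligne2}.
\item[(c)] If $\pi$ is not isotrivial, then $\tau$ is an immersion at a general
point \cite{Bakker}.
\end{enumerate}

The following lemma is also known, see \cite{Bakker}, \cite{KLM}. We include
the short proof.

\begin{lemma}\label{irreduciblen} If $\pi$ is not isotrivial, then $H_\C$ is
irreducible over every nonempty Zariski open subset $U\subseteq B^\circ$, and
$H_\C\to\Omega^1_U$ is injective.
\end{lemma}
\begin{proof} Suppose that the decomposition in (b) has more than one summand.
Restrict $Q$ to the sum of a proper subset of the summands, and extend it by
zero. The result is flat and degenerate, so it vanishes by (a). As $Q\neq0$,
there are exactly two summands $V_1$ and $V_2$, and both are isotropic.

The Hodge bundle $\mathcal{F}=\ker(H\otimes\mathcal{O}_U\to\Omega^1_U)$ splits
accordingly as $\mathcal{F}_1\oplus\mathcal{F}_2$, and $Q$ identifies
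$\mathcal{F}$ with the tangent bundle. The derivative of $\tau$ then becomes
the trilinear form $(\xi,u,v)\mapsto Q(\nabla_\xi u,v)$ on $\mathcal{F}$. This
is the cubic of Donagi and Markman \cite{DM}, and it is symmetric because the
forms $\alpha_i$ and $\beta_i$ are closed. It vanishes when $u$ and $v$ lie in
the same $\mathcal{F}_i$. Among three vectors taken from
$\mathcal{F}_1\cup\mathcal{F}_2$, two lie in the same summand. So the cubic is
zero and $\pi$ is isotrivial, a contradiction.

Finally, the kernel of $H_\C\to\Omega^1_U$ is a proper local subsystem, and
hence is zero.
\end{proof}

\begin{theorem}\label{higher} Let $X\to B$ and $X'\to B'$ be Lagrangian
fibrations of projective irreducible hyperk\"ahler manifolds, the first of
which is not isotrivial. Let $f\colon U\to U'$ be a diffeomorphism between
nonempty Zariski open subsets of $B^\circ$ and $(B')^\circ$. The following are
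equivalent:
\begin{enumerate}
\item[\rm(i)] $f$ is a homothety of the special K\"ahler metrics.
\item[\rm(ii)] After replacing $X'$ by its complex conjugate if necessary, $f$
is holomorphic and $f^*H'_\Q=cH_\Q$ for some $c\in\C^*$.
\end{enumerate}
When they hold, $f$ is covered by a fiberwise isogeny of the Albanese
fibrations $T^*U/H$ and $T^*U'/H'$.
\end{theorem}
\begin{proof} Assume (ii). By (a), the two polarizations are proportional, and
so (i) follows from \eqref{metricn}. Also, a suitable integer multiple of $c$
carries $H$ into $f^*H'$, which gives the isogeny.

Now assume (i). By (c), the Ricci endomorphism $\Ric$ of $g$ is invertible at a
general point. In particular, the second fibration is not isotrivial. Let $J$
be the complex structure of $U$, and let $J'$ be the pullback of that of $U'$.
The metric $g$ is K\"ahler for both. We claim that $J'=\pm J$.

Since $J'$ is parallel, it commutes with all curvature operators. So it
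commutes with $J\circ\Ric$, which is a constant multiple of
$\sum R(v_a,Jv_a)$ for an orthonormal basis $\{v_a\}$. It also commutes with
$\Ric$, because $g$ is K\"ahler for $J'$. Thus $J$ and $J'$ commute at a
general point, and hence everywhere. The subbundles $T_\pm$ on which
$J'=\pm J$ are then parallel, $J$-invariant, and orthogonal, and their sum is
the tangent bundle. In particular, they are holomorphic.

Suppose that $T_-\neq0$. On a small ball, form the kernel $K(s,t)$ of
\eqref{metricn}, as in the proof of Lemma~\ref{rigidity}. For holomorphic
sections $\xi_\pm$ of $T_\pm$, the function $K(s,t)(\xi_+(s),\xi_-(t))$
vanishes on the diagonal, and hence identically. Fix $t$ with $\xi_-(t)\neq0$,
and evaluate the second factor of $K$ on $\xi_-(t)$. This gives a local section
of $H_\C$ which annihilates $T_+$. It is nonzero because $g$ is positive
definite. The sections of $H_\C$ annihilating $T_+$ form a local subsystem,
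which must be all of $H_\C$ by Lemma~\ref{irreduciblen}. But $H_\C$ spans every
cotangent space. So $T_+=0$, and the claim follows.

After conjugating $X'$ if necessary, $f$ is therefore holomorphic. By
\eqref{metricn} and Lemma~\ref{irreduciblen}, we may apply
Lemma~\ref{rigidity} to $H_\C$ and $f^*H'_\C$. This gives (ii).
\end{proof}

\end{document}
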